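\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Generic splitting of instanton bundles on $\PP^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By the Grauert--M\"ulich Theorem, a rank 2 instanton bundle on $\PP^3$ is trivial on a general line, see \cite[Ch.~II, Theorem 2.1.4]{OSS} and its corollaries. Its jumping lines therefore form a divisor in the Grassmannian of lines. In higher dimensions, an \emph{instanton bundle of charge $k\ge1$} is a vector bundle $E$ of rank $2n$ on $\PP^{2n+1}$ which is the cohomology of a monad
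\[
0\to\OO(-1)^{\oplus k}\to\OO^{\oplus(2k+2n)}\to\OO(1)^{\oplus k}\to0 .
\]
It is \emph{symplectic} if it admits a skew-symmetric isomorphism $E\simeq E^\vee$. For $n\ge2$ the Grauert--M\"ulich--Spindler Theorem only bounds the gaps in the generic splitting type, and it allows a type such as $(1,0,\dots,0,-1)$.

When Okonek and Spindler \cite{OS} introduced these bundles, they required in addition that $E$ be simple and that it be trivial on a general line. Ancona and Ottaviani \cite{AO} showed that the first requirement is automatic. The second is kept as an axiom by some authors and dropped by others; compare \cite{CHMS}, in particular Proposition 2.4 there, with \cite{Ho}. This leaves the following problem.

\begin{problem}\label{prob}
Is every instanton bundle on $\PP^{2n+1}$ trivial on a general line?
\end{problem}

For $n\ge2$ the property is known for null correlation bundles, for bundles coming from quaternionic instantons, and for the explicit families studied in \cite{OS}, \cite{ST}, \cite{CHMS}. We are not aware of an earlier result which covers all instanton bundles in an unbounded range of charges. Two nearby statements are false. Bundles of larger rank given by linear monads can jump on every line, as happens for orthogonal bundles of odd charge, see \cite{AMM}. So can rank 2 instanton bundles on the quintic del Pezzo threefold, see \cite{V5}.

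In this note we answer Problem \ref{prob} in a range of charges which grows linearly with $n$.

\begin{theorem}\label{main}
Let $E$ be an instanton bundle of charge $k$ on the complex projective space $\PP^{2n+1}$. Then $E$ is trivial on a general line in each of the following cases:
\begin{itemize}
\item[(i)] $k\le n+1$;
\item[(ii)] $k=n+2$ and $n$ is even;
\item[(iii)] $E$ is symplectic and $k\le 2n+2$.
\end{itemize}
\end{theorem}

Thus, for each fixed charge, the answer is positive in all but finitely many dimensions. This falls short of a complete solution: Problem \ref{prob} remains open for $n\ge2$ and larger $k$.

Theorem \ref{main} comes from a bound which holds for linear monads of every rank and charge. Call a point a \emph{jumping point} of $E$ if $E$ is nontrivial on all lines through it. In Theorems \ref{general} and \ref{sympl} we bound the dimension of the set of jumping points. To do so, we show that this set produces a large variety of linear maps of small rank in the middle term of the monad. We then bound the tangent space to that variety by applying Fl\o ystad's theorem \cite{Fl} to a smaller monad on a linear subspace.

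\section{Notation and Conventions}

We work over $\CC$. The superscript $^\vee$ denotes duals and transposes, and $\PP(V)$ is the space of one-dimensional subspaces of $V$. We fix a vector space $V$ of dimension $N+1\ge3$ and a monad
\begin{equation}\label{monad}
0\to H\otimes\OO(-1)\xrightarrow{A}W\otimes\OO\xrightarrow{B}K\otimes\OO(1)\to0
\end{equation}
on $\PP^N=\PP(V)$, where $\dim H=\dim K=k\ge1$ and $\dim W=2k+r$. The maps $A(x):H\to W$ and $B(x):W\to K$ depend linearly on $x\in V$, and $B(x)A(x)=0$. We assume that $A(x)$ is injective and $B(x)$ is surjective for every $x\neq0$. The cohomology $E$ of \eqref{monad} is then a vector bundle of rank $r$ with $c_1(E)=0$. Instanton bundles correspond to $N=2n+1$ and $r=2n$.

Put
\[
\beta(x,y):=B(x)A(y):H\to K,\qquad x,y\in V.
\]
Since $\beta(x,x)=0$, we have $\beta(y,x)=-\beta(x,y)$. The dual of \eqref{monad} is a monad of the same kind with cohomology $E^\vee$, and for it $\beta$ is replaced by $-\beta^\vee$.

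A line $l$ is a \emph{jumping line} if $E_{|l}$ is nontrivial. As $c_1(E)=0$, this is equivalent to $h^0(E_{|l}(-1))>0$. The set of jumping points of $E$ is denoted by $J(E)$. It is closed by Lemma \ref{criterion} below, and $E$ is trivial on a general line if and only if $J(E)\ne\PP^N$.

\section{Auxiliary results}

The three results in this section are known. The first is the usual description of jumping lines in terms of a monad, which goes back to Barth.

\begin{lemma}\label{criterion}
Let $l$ be the line spanned by linearly independent vectors $x,y\in V$. Then $H^0(E_{|l}(-1))\simeq\ker\beta(x,y)$.
\end{lemma}

\begin{proof}
Let $T$ be the restriction of $\coker A$ to $l$, so that $E_{|l}$ is the kernel of $B:T\to K\otimes\OO_l(1)$. The connecting map
\[
H^0(T(-1))\to H\otimes H^1(\OO_l(-2))\simeq H
\]
is an isomorphism. Write the points of $l$ as $\lambda x+\mu y$. For $u\in H$, the expressions $A(y)u/\lambda$ and $-A(x)u/\mu$ differ by $A(\lambda x+\mu y)u/(\lambda\mu)$. Hence they glue to the section of $T(-1)$ which corresponds to $u$. The image of this section under $B$ is
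\[
B(\lambda x+\mu y)A(y)u/\lambda=\beta(x,y)u.\qedhere
\]
\end{proof}

The second is the classical lemma of Hopf.

\begin{lemma}\label{hopf}
Let $U_1$ and $U_2$ be nonzero vector spaces, and let $U_1\times U_2\to U_3$ be a bilinear map which is nonzero on every pair of nonzero vectors. Then the induced morphism $\PP(U_1)\times\PP(U_2)\to\PP(U_3)$ is finite. In particular, $\dim U_3\ge\dim U_1+\dim U_2-1$.
\end{lemma}

\begin{proof}
The inverse image of $\OO(1)$ is the ample line bundle $\OO(1,1)$.
\end{proof}

The third is the necessity part of the Main Theorem of \cite{Fl}. It is important for us that the first map is not required to be injective on all fibers.

\begin{theorem}[Fl\o ystad]\label{floystad}
Let $m,a,j\ge1$, and let
\[
\OO(-1)^{\oplus a}\to\OO^{\oplus b}\to\OO(1)^{\oplus j}
\]
be a complex on $\PP^m$ in which the first map is an injective morphism of sheaves and the second is surjective. Then $b\ge 2j+m-1$ or $b\ge a+j+m$.
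\end{theorem}

\section{The general case}\label{secgen}

Let $Z$ be an irreducible closed subset of $J(E)$, and let $\hat Z\subset V\setminus\{0\}$ be the punctured cone over $Z$. Denote by $c$ the minimal value of $h^0(E_{|l}(-1))$ over all lines $l$ meeting $Z$. Then $c\ge1$. By Lemma \ref{criterion},
\[
\Omega:=\{(x,y)\in\hat Z\times V\ |\ x\wedge y\ne0,\ \dim\ker\beta(x,y)=c\}
\]
is a dense open subset of $\hat Z\times V$. Consider the variety
\[
X:=\{(x,y,u)\in\Omega\times H\ |\ u\neq0,\ \beta(x,y)u=0\}.
\]
It is the complement of the zero section in a vector bundle of rank $c$ on $\Omega$. Hence it is irreducible, and
\begin{equation}\label{dimX}
\dim X=\dim Z+N+2+c.
\end{equation}

To each $w\in W$ we attach the linear map
\[
M(w):V\to K,\qquad z\mapsto B(z)w.
\]
For $(x,y,u)\in X$ and $w=A(x)u$ we have
\begin{equation}\label{M}
M(w)z=-\beta(x,z)u,
\end{equation}
so that $x,y\in\ker M(w)$. Let $t$ be the maximal rank of $M(A(x)u)$ on $X$, and let $X^\circ\subset X$ be the dense open subset on which this rank equals $t$. We shall bound $t$ from above and from below.

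For the upper bound we differentiate a kernel vector, as is customary in the study of spaces of matrices of bounded rank (cf.\ \cite{EH}). Fix $(x,y_0,u_0)\in X^\circ$. On a neighborhood of $y_0$ in $V$ choose a regular $H$-valued function $u=u(y)$ with $u(y_0)=u_0$ and $\beta(x,y)u(y)=0$. Denote by $u_z$ its derivative in the direction $z\in V$. Then
\begin{equation}\label{derivative}
\beta(x,z)u=-\beta(x,y)u_z\qquad\text{for all } z\in V.
\end{equation}

\begin{lemma}\label{upper}
At $y=y_0$, the linear map $V\to H/\ker\beta(x,y_0)$ given by $z\mapsto u_z$ has rank $t$. In particular, $t\le k-c$.
\end{lemma}

\begin{proof}
By \eqref{M} and \eqref{derivative}, the composition of this map with the injection $H/\ker\beta(x,y_0)\to K$ induced by $\beta(x,y_0)$ is $M(A(x)u_0)$.
\end{proof}

The lower bound is the main step. It does not depend on the charge.

\begin{proposition}\label{lower}
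We have $2t\ge\dim Z+N-r$.
\end{proposition}

\begin{proof}
Let $Y\subset W$ be the closure of the image of the morphism
\[
f:X^\circ\to W,\qquad (x,y,u)\mapsto A(x)u.
\]
By Lemma \ref{hopf}, the nonempty fibers of the map $(x,u)\mapsto A(x)u$ on $(V\setminus\{0\})\times(H\setminus\{0\})$ have dimension 1. For $(x,y,u)\in X^\circ$, the vector $y$ lies in the space $\ker M(A(x)u)$, which has dimension $N+1-t$. Thus the fibers of $f$ have dimension at most $N+2-t$, and \eqref{dimX} gives
\begin{equation}\label{dimY}
\dim Y\ge\dim Z+t+c.
\end{equation}

Fix $(x,y,u)\in X^\circ$ and put
\[
w:=A(x)u,\qquad \Lambda:=\ker M(w),\qquad K_1:=\im M(w),
\]
\[
W_1:=\{w'\in W\ |\ B(z)w'\in K_1\text{ for all }z\in\Lambda\}.
\]
The linear map $M:W\to\operatorname{Hom}(V,K)$ sends $Y$ into the variety of maps of rank at most $t$. As $M(w)$ has rank exactly $t$, the tangent space to this variety at $M(w)$ consists of the maps which send $\Lambda$ into $K_1$. Therefore the Zariski tangent space $T_wY$ is contained in $W_1$, and \eqref{dimY} yields
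\begin{equation}\label{dimW1}
\dim W_1\ge\dim Z+t+c.
\end{equation}

Next we estimate the codimension of $W_1$. Put
\[
\bar W:=W/W_1,\qquad \bar K:=K/K_1,
\]
\[
j:=\dim\bar K=k-t,\qquad m:=\dim\PP(\Lambda)=N-t.
\]
Here $m\ge1$ because $x,y\in\Lambda$, and $j\ge c\ge1$ by Lemma \ref{upper}. By the definition of $W_1$, for $z\in\Lambda$ the map $B(z)$ induces a map $\bar B(z):\bar W\to\bar K$, which is surjective if $z\ne0$. Let $\bar A(z):H\to\bar W$ be the map induced by $A(z)$. Then $\bar B(z)\bar A(z)=0$ for all $z\in\Lambda$.

The map $\bar B(x)\bar A(y)$ is the composition of $\beta(x,y)$ with the projection $K\to\bar K$. Since $\coker\beta(x,y)$ has dimension $c$, this composition has rank at least $j-c$. Hence $\bar A(y)$ is injective on some subspace $H'\subset H$ of dimension $j-c$. We obtain a complex
\begin{equation}\label{small}
H'\otimes\OO(-1)\xrightarrow{\bar A}\bar W\otimes\OO\xrightarrow{\bar B}\bar K\otimes\OO(1)
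\end{equation}
on $\PP(\Lambda)=\PP^m$. Its second map is surjective. Its first map is injective on the fiber at $y$, and is therefore an injective morphism of sheaves. We claim that
\begin{equation}\label{dimWbar}
\dim\bar W\ge 2j+m-c.
\end{equation}
If $j>c$, then Theorem \ref{floystad} applies to \eqref{small} with $a=j-c$, and each of its two alternatives implies \eqref{dimWbar} because $c\ge1$. If $j=c$, then Lemma \ref{hopf}, applied to the map
\[
\Lambda\times\bar K^\vee\to\bar W^\vee,\qquad(z,\xi)\mapsto\xi\circ\bar B(z),
\]
gives $\dim\bar W\ge m+j$, which is again \eqref{dimWbar}.

Adding \eqref{dimW1} and \eqref{dimWbar}, we find
\[
2k+r\ge(\dim Z+t+c)+2(k-t)+(N-t)-c=2k+\dim Z+N-2t.
\]
This is the required inequality.
\end{proof}

Lemma \ref{upper} and Proposition \ref{lower} together prove the following theorem.

\begin{theorem}\label{general}
Let $E$ be the cohomology bundle of \eqref{monad}, let $Z$ be an irreducible closed subset of $J(E)$, and let $c\ge1$ be the minimum of $h^0(E_{|l}(-1))$ over the lines $l$ meeting $Z$. Then
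\[
\dim Z\le r-N+2(k-c).
\]
In particular, $E$ is trivial on a general line whenever $\dim W<2\dim V$.
\end{theorem}

There is also a parity obstruction to equality in Lemma \ref{upper}. The dual monad has the same jumping points as \eqref{monad}, and it gives the same $c$ and $\Omega$. Denote by $t'$ the analogue of $t$ for the dual monad.

\begin{lemma}\label{parity}
If $t=t'=k-c$, then $k-c$ is even.
\end{lemma}

\begin{proof}
The images in $\Omega$ of $X^\circ$ and of its analogue for the dual monad are open and dense. Choose a point $(x,y_0)$ in both of them. Near $y_0$ choose kernel vectors $u(y)\in H$ and $u'(y)\in K^\vee$ for the two monads, as in Lemma \ref{upper}. We regard $u'$ as a linear form on $K$. Then $u'\beta(x,y)=0$, and therefore
\begin{equation}\label{derivative2}
u'\beta(x,z)=-u'_z\beta(x,y)\qquad\text{for all }z\in V.
\end{equation}
By \eqref{derivative}, the function $u'\beta(x,z)u$ of $y$ vanishes identically for each $z$. Differentiating it in a direction $z'$ and using \eqref{derivative} and \eqref{derivative2}, we get
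\[
u'_{z'}\beta(x,y)u_z+u'_z\beta(x,y)u_{z'}=0.
\]
Thus the bilinear form $\theta(z,z'):=u'_z\beta(x,y)u_{z'}$ on $V$, evaluated at $y=y_0$, is skew-symmetric.

Now $\beta(x,y_0)$ induces a perfect pairing between the spaces
\[
K^\vee/\ker\beta(x,y_0)^\vee\qquad\text{and}\qquad H/\ker\beta(x,y_0),
\]
both of dimension $k-c$. By Lemma \ref{upper} and the assumption, the maps $z\mapsto u'_z$ and $z\mapsto u_z$ from $V$ to these spaces are surjective. Hence $\theta$ has rank $k-c$, and this number is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i), (ii)}]
Suppose that all lines are jumping lines, and take $Z=\PP^N$, where $N=2n+1$ and $r=2n$. Lemma \ref{upper} and Proposition \ref{lower}, applied to the monad and to its dual, give
\[
n+1\le t\le k-c,\qquad n+1\le t'\le k-c.
\]
Since $c\ge1$, we obtain $k\ge n+2$, which proves (i). If $k=n+2$, then $t=t'=k-c=n+1$. By Lemma \ref{parity} the number $n$ is then odd, which proves (ii).
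\end{proof}

\section{The symplectic case}

Assume now that the cohomology bundle $E$ of \eqref{monad} is symplectic. A morphism between the cohomology bundles of two monads of the form \eqref{monad} lifts uniquely to a morphism of monads \cite[Ch.~II, Lemma 4.1.3]{OSS}. Lifting the skew-symmetric isomorphism $E\simeq E^\vee$, we obtain a symplectic form $\langle\ ,\ \rangle$ on $W$ and an identification $K=H^\vee$ such that
\[
(B(x)w)(v)=\langle A(x)v,w\rangle,\qquad v\in H,\ w\in W.
\]
We may thus regard $\beta(x,y)$ as the bilinear form $\beta(x,y)(u,v)=\langle A(x)v,A(y)u\rangle$ on $H$. It is symmetric, since
\[
\beta(x,y)(u,v)=-\beta(y,x)(u,v)=-\langle A(y)v,A(x)u\rangle=\beta(x,y)(v,u).
\]
We keep the notation of Section \ref{secgen}. The symmetry of $\beta$ improves the upper bound on $t$ by a factor of two.

\begin{lemma}\label{isotropic}
If $E$ is symplectic, then $2t\le k-c$.
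\end{lemma}

\begin{proof}
Let $u(y)$ be as in Lemma \ref{upper}. It lies in the radical of the symmetric form $\beta(x,y)$. Hence, evaluating \eqref{derivative} on $u$, we get
\[
\beta(x,z)(u,u)=0
\]
for all $z\in V$, identically in $y$. Differentiation in a direction $z'$ gives $\beta(x,z)(u,u_{z'})=0$. By \eqref{derivative} this means that
\[
\beta(x,y)(u_z,u_{z'})=0\qquad\text{for all }z,z'\in V.
\]
So at $y=y_0$ the vectors $u_z$ span an isotropic subspace of $H/\ker\beta(x,y_0)$, which is a nondegenerate quadratic space of dimension $k-c$. By Lemma \ref{upper} this subspace has dimension $t$.
\end{proof}

Lemma \ref{isotropic} and Proposition \ref{lower} yield the following theorem.

\begin{theorem}\label{sympl}
In the situation of Theorem \ref{general}, assume that $E$ is symplectic. Then
\[
\dim Z\le r-N+k-c.
\]
In particular, $E$ is trivial on a general line whenever $k+r\le2N$.
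\end{theorem}

For instanton bundles we have $r-N=-1$, and Theorems \ref{general} and \ref{sympl} take the following form.

\begin{corollary}\label{points}
Let $E$ be an instanton bundle of charge $k$ on $\PP^{2n+1}$. Every irreducible component of $J(E)$ has dimension at most $2k-3$, and at most $k-2$ if $E$ is symplectic.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
If $k\le2n+2$, then by Corollary \ref{points} every component of $J(E)$ has dimension at most $2n$. Hence $J(E)\ne\PP^{2n+1}$.
\end{proof}

In the range of Theorem \ref{main} the definitions of an instanton bundle in \cite{OS} and in \cite{Ho} therefore agree. By Lemma \ref{criterion}, the jumping lines of every such bundle are cut out in the Grassmannian by the nonzero form $\det\beta$ of degree $k$. On $\PP^5$, for instance, this applies to all instanton bundles of charge at most 4 and to all symplectic ones of charge at most 6.

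If the rank is allowed to vary, the inequalities of Theorems \ref{general} and \ref{sympl} are attained for all $N$ and $c$. Indeed, let $S$ be the rank $N$ cokernel of a fiberwise injective map $\OO(-1)^{\oplus c}\to\OO^{\oplus(N+c)}$, for example the one given by multiplication of binary forms. Then $E=S\oplus S^\vee$ is symplectic, and it is the cohomology of a monad \eqref{monad} with $k=c$, $r=2N$ and $\beta=0$. All lines are jumping lines, and for $Z=\PP^N$ both inequalities are equalities. We do not know whether any bundle given by \eqref{monad} with $r=N-1$ jumps on all lines.

\end{document}
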